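\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Connected flat drops and the Rayleigh limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize the energy of a flat, perfectly conducting charged drop among connected sets of prescribed area. We prove that the disk is the unique global minimizer exactly up to the Rayleigh limit, the charge at which it becomes linearly unstable. The proof rests on a new bound for the Newtonian capacity of a planar continuum in terms of its exterior conformal map. We also show that connected minimizers exist and are regular for every charge, with or without a confining potential, and that they depart continuously from the disk at the Rayleigh limit.
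\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the largest charge under which a conducting drop stays round. Rayleigh \cite{Ray} computed the charge at which a spherical drop becomes unstable under small smooth deformations. This \emph{Rayleigh limit} is the classical stability criterion for charged drops, but it is not detected by energy minimization. In three dimensions the energy has no minimizer for any positive charge \cite{GNR1}, and the ball is not even a local minimizer \cite{MN}.

Muratov, Novaga and Ruffini \cite{MNR1,MNR2} studied the corresponding model for a flat drop held between two plates. The energy of a compact set $\Om\subset\R^2$ of area $m$ is
\begin{equation}\label{energy}
E_\lambda(\Om):=P(\Om)+\lambda\,\I_1(\Om)+\int_\Om g\,dx,
\qquad
\I_1(\Om):=\inf_{\mu\in\mathcal P(\Om)}\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|}.
\end{equation}
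Here $P$ is the perimeter, $\mathcal P(\Om)$ is the set of probability measures on $\Om$, $\lambda>0$ is proportional to the square of the charge, and $g$ is an external potential. Two thresholds appear in \cite{MNR1} for $g=0$:
\begin{equation}\label{thresholds}
\lambda_c(m):=\frac{4m}{\pi},\qquad \lambda_*(m):=\frac{12m}{\pi}.
\end{equation}
The disk is the minimizer for $\lambda\le\lambda_c(m)$. For larger $\lambda$ there is no minimizer, because it pays to send tiny charged droplets to infinity. The disk becomes unstable under elongations only at $\lambda_*(m)$, which is the Rayleigh limit of the model.

The later theory for this energy is also tied to small or subcritical charges. In \cite{MNR2} it is shown that $E_\lambda$ is lower semicontinuous in $L^1$ if and only if $\lambda\le\lambda_c(m)$, and that minimizers in a confining potential exist for $\lambda<\lambda_c(m)$. Goldman, Novaga and Ruffini \cite{GNR2} proved $C^{1,\gamma}$ regularity for small charges, and Luo and Shi \cite{LS} found the analogue of $\lambda_c$ in higher dimensions.

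The competitors responsible for the threshold $\lambda_c$ consist of many distant pieces, so they do not tell us which shape a single drop prefers. This leads to minimizing among \emph{connected} sets. For drops with uniform charge, such a constraint was studied in \cite{DMNP,DNWW} by means of a relaxed perimeter that allows threads of zero width. For conductors, Luo and Shi \cite{LS} showed that connectedness does not change the infimum in dimension three and higher, while in the plane it raises the infimum when $\lambda>\lambda_c(m)$. They left open whether the planar infimum is attained by a smooth connected drop.

Our main result, Theorem \ref{t:main}, is that for a single drop the Rayleigh limit is the exact threshold for \emph{global} minimality of the disk. It amounts to the inequality
\begin{equation}\label{main}
\frac{P(\Om)}{P(B)}+3\,\frac{\I_1(\Om)}{\I_1(B)}\ \ge\ 4
\qquad\text{for $\Om$ connected and $B$ a disk with $|B|=|\Om|$,}
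\end{equation}
in which the weight $3$ is the largest possible. Along ellipses the two sides of \eqref{main} agree up to terms of fourth order. A proof therefore needs a bound on $\I_1$ that is valid for all shapes and very accurate near the disk. Theorem \ref{t:cap} provides such a bound. In Theorem \ref{t:exist} we prove that connected minimizers exist and are regular for \emph{every} $\lambda$, which answers the question in \cite{LS} and yields stable equilibria other than disks for all charges beyond the Rayleigh limit. Finally, Theorem \ref{t:asy} describes the transition at $\lambda_*$ and the shape of small drops in a confining potential.

\section{Statement of the main results}

For $m>0$ we set
\[
\C_m:=\{\Om\subset\R^2:\ \Om\text{ compact and connected, }\partial\Om\text{ Lipschitz, }|\Om|=m\}.
\]
As in \cite{MNR2}, $\mathcal G$ is the class of locally Lipschitz functions $g:\R^2\to[0,\infty)$ with $g(x)\to\infty$ as $|x|\to\infty$. A \emph{continuum} is a compact connected set with more than one point. We identify $\R^2$ with $\mathbb C$ and write $\D$ for the open unit disk.

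We begin with the capacity estimate. Given a continuum $K$, let
\[
f(z)=\rho z+a_0+a_1z^{-1}+\dots,\qquad \rho>0,
\]
map $\{|z|>1\}$ conformally onto the unbounded component of $\mathbb C\setminus K$. Thus $\rho$ is the logarithmic capacity of $K$. Define $b_n$ and $s_n$ by
\begin{equation}\label{bn}
\sqrt{f'(z)/\rho}=1+\sum_{n\ge2}b_nz^{-n},
\qquad
s_n:=\frac2\pi\int_0^{\pi/2}\sin^{2n}\theta\,d\theta=4^{-n}\binom{2n}{n}.
\end{equation}

\begin{theorem}\label{t:cap}
Let $K\subset\R^2$ be a continuum, and let
\[
X(t):=\sum_{n\ge2}\frac{|b_n|^2}{(n-1)s_n}\,t^{2n}.
\]
Then $X(t)<1$ for $0\le t<1$, and
\begin{equation}\label{capbound}
\I_1(K)\ \ge\ \frac1\rho\int_0^{\pi/2}\frac{d\theta}{1-X(\sin\theta)}
\ \ge\ \frac{\pi}{2\rho}\Big(1+\sum_{n\ge2}\frac{|b_n|^2}{n-1}\Big).
\end{equation}
\end{theorem}

Dropping the last sum gives $\I_1(K)\ge\pi/(2\rho)$. This was conjectured by P\'olya and Szeg\H o \cite{PS}, see also \cite{CL}, and was recently proved for all compact sets by Deng \cite{Deng} with a different construction. That inequality is not sufficient for \eqref{main}: we need the remainder in \eqref{capbound}, including its nonlinear terms.

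\begin{theorem}\label{t:main}
Let $g=0$ and $m>0$, and let $B$ be a closed disk of area $m$. Every $\Om\in\C_m$ satisfies \eqref{main}, with equality only for disks. Consequently:
\begin{enumerate}[\rm(i)]
\item If $\lambda\le\lambda_*(m)$, then $B$ is, up to translations, the unique minimizer of $E_\lambda$ over $\C_m$, and
\[
E_\lambda(\Om)-E_\lambda(B)\ge\Big(1-\frac{\lambda}{\lambda_*(m)}\Big)\big(P(\Om)-P(B)\big)
\qquad\text{for all }\Om\in\C_m.
\]
\item If $\lambda>\lambda_*(m)$, then ellipses of area $m$ and small eccentricity have less energy than $B$.
\end{enumerate}
\end{theorem}

Part (ii) is from \cite{MNR1}. Part (i) was known for $\lambda\le\lambda_c(m)=\frac13\lambda_*(m)$. It implies that if $g$ is radial and nondecreasing, then the centered disk minimizes $E_\lambda$ over $\C_m$ for all $\lambda\le\lambda_*(m)$.

To state the next result, let $v_\Om$ be the potential of the optimal measure in \eqref{energy}, let $\nu$ be the outer normal, and set
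$\partial^{1/2}_\nu v_\Om(x):=\lim_{s\to0^+}s^{-1/2}\big(v_\Om(x+s\nu(x))-v_\Om(x)\big)$ for $x\in\partial\Om$.

\begin{theorem}\label{t:exist}
Let $m,\lambda>0$, and let $g=0$ or $g\in\mathcal G$. Then $E_\lambda$ has a minimizer over $\C_m$. Every minimizer $\Om$ has a boundary of class $C^{2,\gamma}$ for some $\gamma>0$, and its curvature $\kappa$ satisfies
\begin{equation}\label{EL}
\kappa-\frac\lambda8\big(\partial^{1/2}_\nu v_\Om\big)^2+g=\mathrm{const}\qquad\text{on }\partial\Om.
\end{equation}
If $g$ is of class $C^\infty$, then so is $\partial\Om$.
\end{theorem}

Thus an optimal drop never degenerates into pieces joined by threads. Since diffeomorphisms preserve connectedness, the minimizers are equilibria of the unconstrained model, stable under all area-preserving smooth deformations.

\begin{theorem}\label{t:asy}
\begin{enumerate}[\rm(i)]
\item Let $g=0$, fix $m$, and let $\Om_\lambda$ minimize $E_\lambda$ over $\C_m$. As $\lambda\downarrow\lambda_*=\lambda_*(m)$, suitable translates of $\Om_\lambda$ converge to $B$ in the Hausdorff distance. There are universal constants $c,C>0$ such that, for $\lambda>\lambda_*$ close to $\lambda_*$,
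\[
c\,\Big(\frac{\lambda}{\lambda_*}-1\Big)\le\frac{P(\Om_\lambda)}{P(B)}-1\le C\,\Big(\frac{\lambda}{\lambda_*}-1\Big).
\]
\item Let $g\in\mathcal G$, $m_k\to0$ and $\lambda_k/\lambda_*(m_k)\to\ell\in(0,\infty)$, and let $\Om_k$ minimize $E_{\lambda_k}$ over $\C_{m_k}$. Then $\Om_k$ concentrates at the set of minimum points of $g$. Suitable translates of $(\pi/m_k)^{1/2}\Om_k$ converge to $\overline\D$ in the Hausdorff distance if and only if $\ell\le1$.
\end{enumerate}
\end{theorem}

For connected drops, part (ii) extends the range $\ell<1/3$ of \cite[Theorem 6]{MNR2} to the optimal one. We do not determine the shape of the minimizers for $\lambda>\lambda_*$.

\section{Preliminaries: capacitary estimates and outer Minkowski content}

We regard $\R^2$ as the plane $\{h=0\}$ in $\R^3=\{(x,h)\}$, and recall some facts from \cite{Landkof}. A disk of radius $r$ has $\I_1=\pi/(2r)$. For compact $K\subset\R^2$, the Dirichlet principle reads
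\begin{equation}\label{dirichlet}
\frac{4\pi}{\I_1(K)}=\inf\Big\{\int_{\R^3}|\nabla U|^2:\ U\in H^1(\R^3)\text{ with compact support, }U=1\text{ near }K\Big\}.
\end{equation}
If $|K|>0$, we set $C(K):=1/\I_1(K)$. We let $\nu_K$ be $C(K)$ times the optimal measure, and $u_K:=\nu_K*|\cdot|^{-1}$ its potential in $\R^3$. Then $u_K\le1$ everywhere, $u_K<1$ outside $K$, and $u_K=1$ on $K$ except on a set that is null for all measures of finite energy.

\begin{lemma}\label{l:cap}
Let $K,K'\subset\R^2$ be compact sets of positive area.
\begin{enumerate}[\rm(i)]
\item $C(K)-C(K')\le\nu_K(K\setminus K')$.
\item For every $x\in\R^2$ we have $\nu_K(\overline B_r(x))=o(r)$ as $r\to0$, and $\nu_K(\overline B_r(x))\le4r\,(1-u_K(x,r))$.
\item If $K'\supset K$ contains a disk of radius $r$ on which $u_K\le1-\tau$, with $\tau>0$, then $C(K')-C(K)\ge2r\tau^2/\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
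For (i), note that $C(K')\ge\int u_K\,d\nu_{K'}=\int u_{K'}\,d\nu_K\ge\nu_K(K\cap K')$.

The first part of (ii) holds because $r^{-1}\nu_K(\overline B_r(x))\le\int_{\overline B_r(x)}|x-y|^{-1}d\nu_K(y)$ and $u_K(x,0)<\infty$. The second follows by integrating the bound $d^{-1}-(d^2+r^2)^{-1/2}\ge1/(4r)$, valid for $d=|x-y|\le r$.

For (iii), every measure $\sigma\ge0$ on $K'$ satisfies $C(K')\ge2\sigma(K')-\iint|x-y|^{-1}d\sigma\,d\sigma$. Take $\sigma=\nu_K+t\mu$, where $\mu$ is the optimal probability measure of the disk. This gives $C(K')\ge C(K)+2t\tau-\pi t^2/(2r)$, and we optimize in $t$.
\end{proof}

Let $K^t:=\{x\in\R^2:\dist(x,K)<t\}$. If $K$ is a continuum, then $t\mapsto|K^t|-\pi t^2$ is concave, by a theorem of Sz.-Nagy \cite{SzN}. We recall the reason. If $A\subset K$ is a finite $\eps$-net and $t>\eps$, then $A^t$ is a connected union of disks and $P(A^t)$ is continuous in $t$. Apart from finitely many $t$, the Gauss--Bonnet theorem gives
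\[
\frac{d}{dt}P(A^t)=\frac{P(A^t)}t-\sum_i2\tan\frac{\theta_i}2\le\frac{P(A^t)}t-\sum_i\theta_i\le2\pi,
\]
where $\theta_i\in(0,\pi)$ are the turning angles at the corners. One then lets $\eps\to0$.

Hence the outer Minkowski content $L(K):=\lim_{t\to0}|K^t\setminus K|/t\in(0,\infty]$ exists, and
\begin{equation}\label{nagy}
|K^t|\le|K|+L(K)\,t+\pi t^2\qquad\text{for all }t>0.
\end{equation}
It is subadditive, and $L(K)\ge2\diam K$, with equality for segments. It equals $P(K)$ when $\partial K$ is Lipschitz \cite{ACV}. More generally, where $K$ is the region between two Lipschitz graphs, $L$ counts the length of both graphs, even where they coincide.

\begin{lemma}\label{l:comp}
Let $K_n$ be uniformly bounded continua with $|K_n|=m$ and $\sup_nL(K_n)<\infty$. Then a subsequence converges in the Hausdorff distance to a continuum $K$, with
\[
|K_n\triangle K|\to0,\qquad L(K)\le\liminf L(K_n),\qquad\I_1(K)\le\liminf\I_1(K_n).
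\]
\end{lemma}

\begin{proof}
A Hausdorff limit $K$ exists by Blaschke's theorem and is connected. For $s<t$ and large $n$ we have $K^s\subset K_n^t$, so \eqref{nagy} gives $|K^t|\le m+t\liminf L(K_n)+\pi t^2$. In particular $|K|\le m$. Since $K_n\subset K^t$ for large $n$, we also have $|K_n\setminus K|\to0$. Thus $|K|=m$, and the first two claims follow. For the third, pass to a weak limit of the optimal measures.
\end{proof}

\begin{lemma}\label{l:L}
Let $K$ be a continuum with $L(K)<\infty$.
\begin{enumerate}[\rm(i)]
\item If $V$ is a bounded component of $\R^2\setminus K$, then $L(K\cup V)\le L(K)-P(V)$.
\item For every $\eps>0$, any two sufficiently close points of $K$ are joined by an arc in $K$ of diameter less than $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Adding $V$ to $K$ removes exactly $V\cap K^t$ from $K^t\setminus K$. The functions $\min\{1,t^{-1}\dist(\cdot,V^c)\}$ converge to $\chi_V$ and have total variation $|V\cap K^t|/t$. We conclude by lower semicontinuity.

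(ii) Let $x\in K$, and let $r$ be so small that $K\not\subset\overline B_r(x)$. Every component of $K\cap\overline B_r(x)$ then reaches $\partial B_r(x)$. Suppose that $N\ge2$ of them meet $\overline B_{r/2}(x)$. For each $s\in(r/2,r)$, the set $\partial B_s(x)\setminus K$ contains at least $N$ disjoint arcs with endpoints in $K$. Polar coordinates and Fatou's lemma give $L(K)\ge Nr$. So there are finitely many such components, and the one containing $x$ is a neighborhood of $x$ in $K$. Hence $K$ is locally connected, and (ii) is a classical property of locally connected continua \cite{Why}.
\end{proof}

\section{The capacity estimate: Proof of Theorem \ref{t:cap}}

By scaling we assume $\rho=1$. For $r>1$, let $K_r$ be the bounded open region enclosed by the curve $f(\{|z|=r\})$. Define
\[
M_r(x):=\sup_{|z|>r}\frac{\sqrt{|z|^2-r^2}}{|f(z)-x|},
\qquad
W(r):=\int_{K_r}M_r(x)\,dx.
\]
Then $M_r\ge1$, and $M_r$ is locally bounded in $K_r$ and infinite outside $\overline{K_r}$. We first estimate $W$, and then show that $W$ controls the energy of a test function in \eqref{dirichlet}.

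The map $Y$ in the next proof is the one in Becker's quasiconformal extension \cite{Becker}. It need not be injective here. We deal with this by counting critical points with signs, in the spirit of \eqref{nagy}.

\begin{proposition}\label{p:W}
For every $r>1$ we have $W(r)\le2\pi r^2\,(1-X(1/r))$.
\end{proposition}

\begin{proof}
Replacing $f(z)$ by $f(rz)/r$ replaces $b_n$ by $b_nr^{-n}$ and $W(r)$ by $r^{-2}W(r)$. We may thus suppose that $f$ is univalent in a neighborhood of $\{|z|\ge1\}$, and prove the claim for $r=1$.

\smallskip
\noindent\emph{Step 1: Critical points.}
The functions
\[
G(\zeta):=\zeta f(1/\zeta),\qquad H(\zeta):=f'(1/\zeta)=G(\zeta)-\zeta G'(\zeta)
\]
are holomorphic near $\overline\D$, and $H$ does not vanish. For $x\notin\partial K_1$ set
\[
\mu_x(\zeta):=\frac{\sqrt{1-|\zeta|^2}}{|G(\zeta)-x\zeta|},\qquad\zeta\in\D.
\]
This function tends to $0$ at $\partial\D$. If $x\in K_1$, it is smooth and its maximum is $M_1(x)$. If $x\notin\overline{K_1}$, it has exactly one pole, at a simple zero of $G(\zeta)-x\zeta$. In both cases $\log\mu_x$ is strictly superharmonic. We compute
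\begin{equation}\label{crit}
2\,\partial_\zeta\log\mu_x=\frac{x-Y(\zeta)}{(1-|\zeta|^2)(G(\zeta)-x\zeta)},
\qquad
Y(\zeta):=G'(\zeta)+\bar\zeta H(\zeta).
\end{equation}
Since $G-\zeta Y=(1-|\zeta|^2)H\ne0$, the critical points of $\mu_x$ are exactly the points of $Y^{-1}(x)$. At such a point $\mu_x$ takes the value
\[
w(\zeta):=\frac{1}{\sqrt{1-|\zeta|^2}\,|H(\zeta)|}.
\]
From $H'=-\zeta G''$ we get $\partial_{\bar\zeta}Y=H$ and $\partial_\zeta Y=(1-|\zeta|^2)G''$. Hence the Jacobian of $Y$ is $-\J$, where
\[
\J:=|H|^2-(1-|\zeta|^2)^2|G''|^2.
\]
Differentiating \eqref{crit} at a critical point gives
\[
\det D^2\log\mu_x=4\big(|\partial_\zeta\partial_{\bar\zeta}\log\mu_x|^2-|\partial_\zeta^2\log\mu_x|^2\big)=\frac{\J}{(1-|\zeta|^2)^4|H|^2}.
\]
So the point is a nondegenerate maximum if $\J>0$, and a nondegenerate saddle if $\J<0$.

\smallskip
\noindent\emph{Step 2: Counting with signs.}
Let $x\notin\partial K_1$ be a regular value of $Y$. By Sard's theorem, almost every $x$ is of this kind. Since $Y(\partial\D)=\partial K_1$, the set $Y^{-1}(x)$ is finite. We claim that
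\begin{equation}\label{signed}
\sum_{\zeta\in Y^{-1}(x)}w(\zeta)\sgn\J(\zeta)\ \ge\
\begin{cases}M_1(x)&\text{if }x\in K_1,\\ 0&\text{if }x\notin\overline{K_1}.\end{cases}
\end{equation}
Indeed, $\mu_x^{-2}$ is a smooth proper Morse function on $\D$, and the pole of $\mu_x$, if present, is a nondegenerate minimum of it. For a regular value $t>0$, the set $\{\mu_x\ge t\}$ is a compact surface with boundary. By the minimum principle for $\log\mu_x$, its components are topological disks. Their number $N(t)$ is therefore its Euler characteristic, and Morse theory gives
\[
N(t)=n_0+\sum_{\zeta\in Y^{-1}(x),\ w(\zeta)>t}\sgn\J(\zeta),
\]
where $n_0\in\{0,1\}$ is the number of poles. The left-hand side of \eqref{signed} thus equals $\int_0^\infty(N(t)-n_0)\,dt$. If $x\in K_1$, then $n_0=0$ and $N(t)\ge1$ for $t<M_1(x)$. Otherwise $n_0=1$ and $N(t)\ge1$ for all $t$. This proves \eqref{signed}.

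\smallskip
\noindent\emph{Step 3: Integration.}
As $w\J$ is integrable, \eqref{signed} and the area formula yield $W(1)\le\int_\D w\J$. Write $H=F^2$, with $F(\zeta)=1+\sum_{n\ge2}b_n\zeta^n$. Then $|G''|^2=4|H|\,|F'/\zeta|^2$, so
\[
w\J=\frac{|F|^2}{\sqrt{1-|\zeta|^2}}-4(1-|\zeta|^2)^{3/2}\Big|\frac{F'}{\zeta}\Big|^2.
\]
This expression is quadratic in $F$. With $\mathrm B$ the Beta function, orthogonality gives
\[
\int_\D w\J=2\pi+\pi\sum_{n\ge2}|b_n|^2\Big(\mathrm B\big(n+1,\tfrac12\big)-4n^2\,\mathrm B\big(n-1,\tfrac52\big)\Big).
\]
Finally, $4n^2\,\mathrm B(n-1,\frac52)=\frac{3n}{n-1}\mathrm B(n+1,\frac12)$ and $\mathrm B(n+1,\frac12)=\frac{2}{(2n+1)s_n}$. The term in parentheses is therefore $-\frac{2}{(n-1)s_n}$, and the integral equals $2\pi(1-X(1))$.
\end{proof}

Prescribing the level surfaces of a test function is a classical way to bound capacities \cite{PS}. The surfaces below are envelopes, similar to those which Epstein \cite{Eps} associated with conformal metrics.

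\begin{proof}[Proof of Theorem \ref{t:cap}]
Since $W(r)>0$, Proposition \ref{p:W} shows that $X<1$ on $[0,1)$. For $x\in\R^2$ and $h>0$ define
\[
S(x,h):=\sup_{|z|>1}q_z(x,h),\qquad q_z(x,h):=\frac{h\sqrt{|z|^2-1}}{\sqrt{|f(z)-x|^2+h^2}}.
\]
The supremum is attained if we include $z=\infty$, with $q_\infty=h$. Each $q=q_z$ satisfies
\[
|\nabla q|^2=\frac qh\,\partial_hq,\qquad0\le\partial_hq\le\frac qh,
\]
where $\nabla$ is the gradient in $(x,h)$. It follows that $S\ge h$ is locally Lipschitz and nondecreasing in $h$. At a point of differentiability, $S$ has the same gradient as a maximizing $q_z$. Hence
\begin{equation}\label{HJ}
|\nabla S|^2=\frac Sh\,\partial_hS\qquad\text{almost everywhere.}
\end{equation}
For $\sigma>0$ and $r=r(\sigma):=\sqrt{1+\sigma^2}$, the inequality $q_z\le\sigma$ is equivalent to $h^2(|z|^2-r^2)\le\sigma^2|f(z)-x|^2$. Therefore
\begin{equation}\label{levels}
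S(x,h)\le\sigma\quad\Longleftrightarrow\quad h\,M_r(x)\le\sigma.
\end{equation}

Let $\phi$ be continuous and piecewise $C^1$, with $\phi=1$ on $[0,\eps]$ and $\phi=0$ on $[1/\eps,\infty)$. Set $U(x,h):=\phi(S(x,|h|))$. By \eqref{levels}, $U$ has compact support and equals $1$ near $K$. For fixed $x$ we use \eqref{HJ} and change variables to $\sigma=S(x,h)$. For almost every $\sigma$ in the range of $S(x,\cdot)$, \eqref{levels} gives $x\in K_{r(\sigma)}$ and $\sigma/h=M_{r(\sigma)}(x)$. Thus
\[
\int_0^\infty|\nabla U|^2\,dh=\int_0^\infty\phi'(S)^2\,\frac Sh\,\partial_hS\,dh
\le\int_0^\infty\phi'(\sigma)^2\,M_{r(\sigma)}(x)\,\chi_{K_{r(\sigma)}}(x)\,d\sigma.
\]
We integrate in $x$. Since $U$ is even in $h$, it belongs to $H^1(\R^3)$, and \eqref{dirichlet} and Proposition \ref{p:W} give
\[
\frac{4\pi}{\I_1(K)}\le4\pi\int_0^\infty\phi'(\sigma)^2A(\sigma)\,d\sigma,
\qquad A(\sigma):=r(\sigma)^2\big(1-X(1/r(\sigma))\big).
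\]
Choosing $\phi'$ proportional to $1/A$ on $(\eps,1/\eps)$ and letting $\eps\to0$, we obtain $\I_1(K)\ge\int_0^\infty d\sigma/A(\sigma)$. The substitution $\sigma=\cot\theta$ gives the first inequality in \eqref{capbound}. The second follows from $1/(1-X)\ge1+X$.
\end{proof}

\section{Minimality of the disk: Proof of Theorem \ref{t:main}}

For a set $\Om$ and a disk $B$ of the same area, we introduce the scale-invariant quantities
\[
p(\Om):=\frac{P(\Om)}{P(B)},\qquad q(\Om):=\frac{\I_1(\Om)}{\I_1(B)},\qquad\delta(\Om):=p(\Om)+3q(\Om)-4.
\]
If $g=0$ and $\ell:=\lambda/\lambda_*(m)$, then
\begin{equation}\label{split}
\frac{E_\lambda(\Om)-E_\lambda(B)}{P(B)}=(p-1)+3\ell\,(q-1)=\ell\,\delta+(1-\ell)(p-1).
\end{equation}
We will express $p$ and bound $q$ through the coefficients $b_n$, as in Carleman's proof of the isoperimetric inequality \cite{Car}. This reduces the problem to an elementary inequality.

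\begin{lemma}\label{l:elem}
Let $\beta,y\ge0$, not both zero, and set
\[
p_0:=1+\beta+y,\qquad j:=\beta+\tfrac{35}{18}\beta^2+4\beta^3,\qquad D_0:=4\beta+\tfrac23y+\tfrac32(\beta+y)^2.
\]
If $0<R\le1$ and $1-R^2\le D_0$, then $p_0/R+3R(1+j)>4$. If in addition $p_0(1+j)\le4/3$, then
\begin{equation}\label{elem}
\frac{p_0}R+3R(1+j)\ \ge\ 4+\frac{\beta^2}3+\frac y{36}.
\end{equation}
\end{lemma}

\begin{proof}
If $p_0(1+j)>4/3$, the claim follows from the arithmetic-geometric mean inequality. Otherwise $2\beta+y+\frac{53}{18}\beta^2\le\frac13$, so that
\[
2\beta+y\le\tfrac13,\qquad\beta<\tfrac17,\qquad D_0\le\tfrac7{18}+\tfrac53\beta+\tfrac32\beta^2<\tfrac23.
\]
Let $D:=1-R^2$. Since $R\le1-\frac12D-\frac18D^2-\frac1{16}D^3$, we have
\[
p_0+3R^2(1+j)-4R\ \ge\ \Phi(D):=\beta+y+3j-(1+3j)D+\tfrac12D^2+\tfrac14D^3.
\]
The function $\Phi$ is decreasing on $[0,\frac23]$, and $R\le1$. So it is enough to prove $\Phi(D_0)\ge\beta^2/3+y/36$.

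Write $D_0=4\beta+e$, where
\[
e=\tfrac32\beta^2+\eta y,\qquad\eta:=\tfrac23+\tfrac32(2\beta+y)\in\big[\tfrac23,\tfrac76\big].
\]
Expanding, and using $\frac14D_0^3\ge16\beta^3+12\beta^2e$, we find
\[
\Phi(D_0)\ge y-e+\tfrac{11}6\beta^2+\tfrac{14}3\beta^3-48\beta^4+e\big(\beta+\tfrac{37}6\beta^2-12\beta^3\big)+\tfrac12e^2.
\]
As $\beta<\frac17$, the last parenthesis is at least $\beta+4\beta^2$. Substituting for $e$ gives
\[
\Phi(D_0)\ge\beta^2\big(\tfrac13+\tfrac{37}6\beta-42\beta^2\big)+y\big(1-\eta+\eta\beta+\tfrac12\eta^2y\big).
\]
The first parenthesis is at least $\frac13$, because $42\beta<6$. Since $\beta+\frac12y=\frac13(\eta-\frac23)$, the second is at least
\[
1-\eta+\tfrac13\big(\eta-\tfrac23\big)\min\{\eta,\eta^2\}.
\]
This function is decreasing on $[\frac23,\frac76]$ and equals $\frac1{36}$ at $\eta=\frac76$.
\end{proof}

\begin{proposition}\label{p:delta}
Every $\Om\in\C_m$ satisfies $\delta(\Om)\ge0$, with equality only for disks. Moreover, there are universal constants $c,\eps>0$ such that $\delta(\Om)\ge c\,(p(\Om)-1)^2$ whenever $p(\Om)\le1+\eps$.
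\end{proposition}

\begin{proof}
\emph{Step 1: Sets bounded by a rectifiable Jordan curve.}
We scale $\Om$ so that $\rho=1$, and write $|\Om|=\pi R^2$. Let
\[
\beta_n:=\frac{|b_n|^2}{n-1},\qquad\beta:=\sum_{n\ge2}\beta_n,\qquad y:=\sum_{n\ge2}(n-2)\beta_n,
\]
so that $\beta+y=\sum|b_n|^2$. This sum vanishes only if $\Om$ is a disk. The length of $\partial\Om$ is $\int_0^{2\pi}|f'(e^{i\theta})|\,d\theta$, and $f'(1/\zeta)$ is in the Hardy space $H^1$ \cite[Chapter 6]{Pom}. Parseval's identity gives
\begin{equation}\label{perim}
P(\Om)=2\pi(1+\beta+y).
\end{equation}

Next we bound $\I_1$. For $k\ge1$,
\[
\frac2\pi\int_0^{\pi/2}X(\sin\theta)^k\,d\theta=\sum_{n_1,\dots,n_k\ge2}\beta_{n_1}\cdots\beta_{n_k}\frac{s_{n_1+\dots+n_k}}{s_{n_1}\cdots s_{n_k}}\ \ge\ \frac{s_{2k}}{s_2^k}\,\beta^k.
\]
Indeed, $s_{n+1}/s_n=\frac{2n+1}{2n+2}$ increases with $n$, so the quotient in the sum is nondecreasing in each $n_i$. For $k=1,2,3$ the constant $s_{2k}/s_2^k$ equals $1$, $\frac{35}{18}$ and $\frac{77}{18}>4$. With $j$ as in Lemma \ref{l:elem}, Theorem \ref{t:cap} therefore gives
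\begin{equation}\label{coul}
\I_1(\Om)\ge\frac\pi2\,(1+j).
\end{equation}

It remains to bound the area from below. Squaring \eqref{bn} gives $-(n-1)a_{n-1}=2b_n+c_n$, where $c_n:=\sum_{k=2}^{n-2}b_kb_{n-k}$ and $c_2=c_3=0$. By the area theorem,
\[
1-R^2=\sum_{n\ge1}n|a_n|^2=\sum_{n\ge2}\frac{|2b_n+c_n|^2}{n-1}.
\]
For $n\ge4$, the Young and Cauchy--Schwarz inequalities give
\[
|2b_n+c_n|^2\le4\Big(1+\frac{n-2}6\Big)|b_n|^2+\frac{n+4}{n-2}\,|c_n|^2,
\qquad
|c_n|^2\le(n-3)\sum_{k=2}^{n-2}|b_k|^2|b_{n-k}|^2.
\]
We have $\frac{(n+4)(n-3)}{(n-1)(n-2)}\le\frac32$, because this is equivalent to $(n-5)(n-6)\ge0$. Summing over $n$, we obtain
\begin{equation}\label{area}
0\le1-R^2\le4\beta+\tfrac23y+\tfrac32(\beta+y)^2=D_0.
\end{equation}

By \eqref{perim} and \eqref{coul}, $p(\Om)=p_0/R$ and $q(\Om)\ge R(1+j)$. Thus \eqref{area} and Lemma \ref{l:elem} show that $\delta(\Om)>0$ unless $\Om$ is a disk. If $p(\Om)\le1+\eps$, then $\beta+y\le\eps$. For small $\eps$, \eqref{elem} then applies and gives $\delta(\Om)\ge c(\beta+y)^2$, while \eqref{area} gives $p(\Om)-1\le C(\beta+y)$. This proves both claims for such sets.

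\smallskip
\noindent\emph{Step 2: Holes.}
Let $\Om\in\C_\pi$, and let $\widetilde\Om\supset\Om$ be the closed region bounded by its outer boundary curve. Write $|\widetilde\Om|=\pi R^2$, now with $R\ge1$, and $P(\Om)=P(\widetilde\Om)+2\pi h$. The isoperimetric inequality for the holes gives $h\ge\sqrt{R^2-1}$. Denote by $\tilde p,\tilde q,\tilde\delta$ the quantities associated with $\widetilde\Om$. Then $p(\Om)=R\tilde p+h$ and
$3q(\Om)\ge3\tilde q/R=(4+\tilde\delta-\tilde p)/R$. Since $\tilde p\ge1$,
\[
\delta(\Om)\ge h+\Big(R-\frac1R\Big)\tilde p+\frac{4+\tilde\delta}R-4\ge h-\frac{(R-1)(3-R)}R+\frac{\tilde\delta}R.
\]
Using $\sqrt{R-1}\le R/2$, we get $(R-1)(3-R)/R\le\sqrt{R-1}\le h/\sqrt2$. Hence
\[
\delta(\Om)\ge\frac h4+\frac{\tilde\delta}R.
\]
The first claim now follows from Step 1. So does the second, because $p(\Om)-1\le2h+R(\tilde p-1)$ and $1+h$, $R$, $\tilde p$ are all at most $p(\Om)$.
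\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:delta} gives \eqref{main} and its equality case. Part (i) then follows from \eqref{split} and the isoperimetric inequality.

For completeness we recall the proof of (ii). Let $T=\mathrm{diag}(e^t,e^{-t})$, and use on $TB$ the image of the optimal measure of $B$. As the latter is rotation invariant,
\[
p(TB)=\frac1{2\pi}\int_0^{2\pi}|Te^{i\theta}|\,d\theta=1+\tfrac34t^2+O(t^4),
\qquad
q(TB)\le\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|Te^{i\theta}|}=1-\tfrac14t^2+O(t^4).
\]
By \eqref{split},
\begin{equation}\label{ellipse}
\frac{E_\lambda(TB)-E_\lambda(B)}{P(B)}\le-\tfrac34(\ell-1)t^2+O(t^4),
\end{equation}
which is negative for $\ell>1$ and small $t\ne0$.
\end{proof}

\begin{remark}
Inequality \eqref{main} also holds in the class of \cite{MNR2}, that is, for compact $\Om$ with $\mathcal H^1(\partial\Om)<\infty$, provided $\Om$ is indecomposable in the sense of \cite{ACMM}. Up to a null set, $\Om$ is then a rectifiable Jordan domain with at most countably many holes, and $P(\Om)$ is the total length of the boundary curves \cite[Corollary 1]{ACMM}. Since $\partial\Om$ carries no charge \cite[Lemma 10]{MNR2}, we still have $\I_1(\Om)\ge\I_1(\widetilde\Om)$, and Step 2 applies.
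\end{remark}

\section{Existence and regularity: Proof of Theorem \ref{t:exist}}

We first minimize the extended energy
\begin{equation}\label{relaxed}
L(K)+\lambda\,\I_1(K)+\int_Kg\,dx
\end{equation}
over all continua of area $m$. On $\C_m$ it coincides with $E_\lambda$. Like the connected perimeter of \cite{DMNP}, it counts threads twice. Along a minimizing sequence the diameters are bounded. The sets may be taken uniformly bounded, by translation if $g=0$ and by coercivity if $g\in\mathcal G$. Lemma \ref{l:comp} thus provides a minimizer.

\begin{proposition}\label{p:reg}
Every minimizer $K$ of \eqref{relaxed} belongs to $\C_m$, and $\partial K$ is of class $C^{1,\gamma}$ for some $\gamma\in(0,\frac12)$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $K$, $\lambda$ and $g$. There is $\Lambda\ge1$ such that
\begin{equation}\label{pen}
L(K)+\lambda\,\I_1(K)\le L(K')+\lambda\,\I_1(K')+\Lambda\,|K\triangle K'|
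\end{equation}
for all continua $K'\subset K^1$ with $|K\triangle K'|\le m/2$. To see this, we may assume that $L(K')+\lambda\I_1(K')$ does not exceed the left-hand side. We then compare $K$ with the dilate of $K'$ having area $m$. The dilation factor is $1+O(|K\triangle K'|)$, and $g$ is locally Lipschitz, so \eqref{pen} follows.

\smallskip
\noindent\emph{Step 1: $K$ has positive reach.}
We show that all points sufficiently close to $K$ have a unique nearest point in $K$. Suppose that a point $y$, at distance $s$ from $K$, has two nearest points $a\ne b$. Put $d:=|a-b|\le2s$. By Lemma \ref{l:L}(ii), $a$ and $b$ are joined by an arc $\Gamma\subset K$ whose diameter tends to $0$ with $s$.

Since $B_s(y)$ does not meet $K$, the set $\Gamma\cup[a,b]$ is a Jordan curve. It encloses one of the two components of $B_s(y)\setminus[a,b]$. Let $V$ be the component of the complement of $K\cup[a,b]$ that contains this circular segment. Then $V$ lies in the convex hull of $\Gamma$. By subadditivity and Lemma \ref{l:L}(i), the continuum $K':=K\cup[a,b]\cup V$ satisfies $L(K')\le L(K)+2d-P(V)$. As $K'\supset K$, \eqref{pen} gives, for small $s$,
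\[
P(V)-2d\le\Lambda|V|.
\]

Take the first axis parallel to $[a,b]$, and let $e$ and $w$ be the lengths of the projections of $V$ on the two axes. Then $e\ge d$, $w\ge d^2/(8s)$ and $|V|\le ew$. Set $t:=\sqrt{e^2+w^2}\le2\diam\Gamma$. By slicing, the total variations of $\partial_1\chi_V$ and $\partial_2\chi_V$ are at least $2w$ and $2e$, so $P(V)\ge2t$. Therefore
\[
2(t-d)\le\Lambda ew.
\]
If $t\ge2d$, this gives $t\le\Lambda t^2$, which is false for small $s$. If $t<2d$, then
\[
\frac{w^2}{2d}\le\frac{2w^2}{t+e}=2(t-e)\le2\Lambda dw.
\]
So $w\le4\Lambda d^2$ and $s\ge1/(32\Lambda)$. In either case $s$ is bounded away from zero.

\smallskip
We now use the description of planar sets of positive reach due to Rataj and Zaj\'i\v cek \cite[Section 6]{RZ}. Near each non-isolated boundary point, moved to the origin by a rigid motion, such a set has one of the forms
\begin{enumerate}[(a)]
\item $\{x_2\le\varphi(x_1)\}$;
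\item $\{\psi(x_1)\le x_2\le\varphi(x_1)\}$;
\item $\{x_1\ge0,\ \psi(x_1)\le x_2\le\varphi(x_1)\}$.
\end{enumerate}
Here $\varphi$ and $-\psi$ are Lipschitz and semiconcave. In cases (b) and (c), $\psi\le\varphi$, and both functions vanish at $0$ together with their derivatives, which are one-sided in case (c). In these two cases it follows that $|\varphi|,|\psi|\le Ax_1^2$ for some $A>0$.

\smallskip
\noindent\emph{Step 2: There are no tips.}
In case (c), let $K'$ be the continuum obtained by removing the part $\{x_1<r\}$ of $K$ near the origin. Then $L(K')\le L(K)-2r+2Ar^2$ and $|K\setminus K'|=O(r^3)$. By Lemma \ref{l:cap}(i) and (ii), $\I_1(K')\le\I_1(K)+o(r)$. This contradicts \eqref{pen} for small $r$.

\smallskip
\noindent\emph{Step 3: There are no necks of zero width.}
Consider case (b). We first bound $1-u_K$ from below. Let $Z_\eps\subset\R^3$ be the closed circular double cone of half-opening $\eps$ around the $x_1$-axis. Points have zero capacity in $\mathbb S^2$, so the first Dirichlet eigenvalue of $\mathbb S^2\setminus Z_\eps$ tends to $0$ with $\eps$. We may therefore fix $\eps<\pi/4$ and a positive harmonic function $\omega$ on $\R^3\setminus Z_\eps$ that vanishes on $\partial Z_\eps$ and is homogeneous of some degree in $(0,\frac18]$.

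In a small closed ball $\mathcal B\subset\R^3$ centered at the origin, $K\setminus\{0\}$ lies in the interior of $Z_\eps$. Hence $1-u_K$ is harmonic and positive in $\mathcal B\setminus Z_\eps$, and it is bounded away from zero on $\partial\mathcal B\setminus Z_\eps$. The maximum principle gives $1-u_K\ge c\,\omega$ in $\mathcal B\setminus Z_\eps$. In particular,
\begin{equation}\label{lower}
1-u_K(x,0)\ge c\,|x|^{1/8}\qquad\text{for small $x$ with }|x_1|\le x_2.
\end{equation}

Define $K'\supset K$ by replacing $\varphi$ on $[-r,r]$ with
\[
\max\{\varphi(x_1),\ Ar(3r-4|x_1|)\}.
\]
This does not change $\varphi(\pm r)$. The new parts of the graph have slope $\pm4Ar$, so $L(K')\le L(K)+16A^2r^3$. Also $|K'\setminus K|=O(r^3)$. For small $r$, the set $K'$ contains the disk with center $(0,2Ar^2)$ and radius $Ar^2/2$, on which $1-u_K\ge c\,r^{1/4}$ by \eqref{lower}. Lemma \ref{l:cap}(iii) gives $\I_1(K')\le\I_1(K)-c\,r^{5/2}$. This again contradicts \eqref{pen} for small $r$.

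\smallskip
\noindent\emph{Step 4: H\"older continuity of the normal.}
Only case (a) remains, so $K\in\C_m$. For $x\in K$ and small $r$, the set $K\cap B_r(x)$ contains a disk of radius $cr$, whose Newtonian capacity is comparable to $r$. Under this condition the Wiener estimate \cite[Chapter 6]{HKM} gives $1-u_K\le C\dist(\cdot,K)^{2\gamma}$ in $\R^3$, for some $\gamma\in(0,\frac12)$. By Lemma \ref{l:cap}(ii),
\[
\nu_K(\overline B_r(x))\le Cr^{1+2\gamma}\qquad\text{for }x\in K.
\]
In a chart of type (a), replace the graph of $\varphi$ over a short interval $I$ by its chord. By \eqref{pen} and Lemma \ref{l:cap}(i), the length of the graph exceeds that of the chord by at most $C|I|^{1+2\gamma}$. The function $\sqrt{1+s^2}$ is uniformly convex on bounded intervals, so
\[
\int_I|\varphi'-(\varphi')_I|^2\le C|I|^{1+2\gamma},
\]
where $(\varphi')_I$ is the mean of $\varphi'$ over $I$. Campanato's criterion gives $\varphi\in C^{1,\gamma}$.
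\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
By Proposition \ref{p:reg}, the minimizers of \eqref{relaxed} are exactly the minimizers of $E_\lambda$ over $\C_m$. So these exist and are of class $C^{1,\gamma}$. Let $\Om$ be one of them.

We use two results of \cite{MNR2}. First, if $\partial K$ is of class $C^2$ and $\Phi_t$ is the flow of $\xi\in C_c^\infty(\R^2,\R^2)$, then \cite[Theorem 7]{MNR2} gives
\begin{equation}\label{firstvar}
\I_1(\Phi_t(K))-\I_1(K)=-\frac18\int_0^t\int_{\partial\Phi_s(K)}\big(\partial_\nu^{1/2}v_{\Phi_s(K)}\big)^2\,\xi\cdot\nu\,d\mathcal H^1\,ds.
\end{equation}
Second, for sets that are uniformly bounded and uniformly of class $C^{1,\gamma}$, the functions $\partial_\nu^{1/2}v_K$ are uniformly of class $C^{0,\gamma}$, and they converge uniformly when the sets converge. This is shown in \cite[Section 8]{MNR2}, on the basis of \cite{RS}.

Approximate $\Om$ by smooth sets $\Psi_n(\Om)$, where the diffeomorphisms $\Psi_n$ are bounded in $C^{1,\gamma}$ and tend to the identity in $C^1$. The energy $\I_1$ is continuous along such deformations, as one sees by transporting measures. Hence \eqref{firstvar} holds for $K=\Om$, and the inner integral is continuous in $s$. By minimality, \eqref{EL} holds in the weak sense. The curvature is then H\"older continuous, so $\partial\Om$ is of class $C^{2,\gamma}$.

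Suppose finally that $g$ is smooth. The function $1-u_\Om$ vanishes on $\Om$ and is $\frac12$-harmonic in $\R^2\setminus\Om$. If $\partial\Om$ is of class $C^{k,\gamma}$ with $k\ge2$, the boundary Schauder estimate of Abatangelo and Ros-Oton \cite[Theorem 1.4]{AR} shows that $\partial_\nu^{1/2}v_\Om$ is of class $C^{k-1,\gamma}$. By \eqref{EL}, $\partial\Om$ is then of class $C^{k+1,\gamma}$. We conclude by induction.
\end{proof}

\section{Asymptotic shape of minimizers: Proof of Theorem \ref{t:asy}}

Write $E^0_\lambda$ for the energy with $g=0$. Both parts rely on the following observation. Suppose that $\lambda_k\to\lambda>0$, and that $K_k\in\C_\pi$ contain the origin and satisfy $E^0_{\lambda_k}(K_k)-\min_{\C_\pi}E^0_{\lambda_k}\to0$. By Lemma \ref{l:comp}, every subsequence has a further subsequence converging in the Hausdorff distance to a minimizer $K$ of \eqref{relaxed} with $g=0$. By Proposition \ref{p:reg}, $K$ minimizes $E^0_\lambda$ over $\C_\pi$. Along this subsequence $P(K_k)\to P(K)$, since both terms of the energy are lower semicontinuous and their sum converges. By Theorem \ref{t:main}, $K$ is a disk if and only if $\lambda\le\lambda_*(\pi)$.

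\begin{proof}[Proof of Theorem \ref{t:asy}]
(i) We may take $m=\pi$. Let $\ell=\lambda/\lambda_*\downarrow1$. The observation gives convergence to a disk and $p:=p(\Om_\lambda)\to1$. Choose $t^2$ in \eqref{ellipse} to be a small multiple of $\ell-1$. Minimality and \eqref{split} then give
\[
\ell\,\delta(\Om_\lambda)-(\ell-1)(p-1)\le-c\,(\ell-1)^2.
\]
Since $\delta\ge0$, we get $p-1\ge c(\ell-1)$. Since $\delta\ge c(p-1)^2$ by Proposition \ref{p:delta}, we also get $p-1\le C(\ell-1)$.

(ii) Let $r_k:=\sqrt{m_k/\pi}$ and $\lambda_k':=\lambda_k/r_k^2$, so that $\lambda_k'\to\ell\lambda_*(\pi)$. Choose $x_k\in\Om_k$ and set $K_k:=r_k^{-1}(\Om_k-x_k)$. The minimizers of $E^0_{\lambda_k'}$ over $\C_\pi$ have uniformly bounded diameters. We compare $\Om_k$ with one of them, scaled by $r_k$ and placed at a minimum point of $g$. As $g$ is locally Lipschitz, this gives
\[
E^0_{\lambda_k'}(K_k)-\min_{\C_\pi}E^0_{\lambda_k'}+r_k\int_{K_k}\big(g(x_k+r_kx)-\min g\big)\,dx\le Cr_k^2.
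\]
The energy difference and the integral are both nonnegative. Hence the observation applies to $K_k$ and proves the statement about the shape. Moreover, $\diam\Om_k\to0$ and the mean of $g$ over $\Om_k$ tends to $\min g$. By coercivity and continuity of $g$, the distance from $\Om_k$ to the set of minimum points of $g$ tends to zero.
\end{proof}

\end{document}
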